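\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\bo}{\hat 0}
\newcommand{\tp}{\hat 1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathrm{H}}

\begin{document}

\title[Pulling weights, random chains and triangle-free lattices]
{Pulling weights, random chains and the Blind--Blind theorem without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blind and Blind proved that a convex $d$-polytope without triangular
$2$-faces has at least as many $k$-faces as the $d$-cube. We study this
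inequality for strongly regular CW spheres and, more generally, for diamond
lattices. We construct a probability measure on the vertices of a
triangle-free diamond lattice that gives every facet mass at most $1/2$.
Combining it with an entropy estimate, we prove the sharp inequality for all
$k\geq d-1-\sqrt d$, and for all $k$ if the vertex figures within each face
are isomorphic. In the remaining cases we prove it with the factor $2^{d-k}$
replaced by $\frac12(4/3)^{d-k}$; in particular the number of vertices is
exponential in $d$. The sharp inequality in those cases stays open.
\end{abstract}

\maketitle

\section{Introduction}

In all that follows, $d$ is a positive integer and $L$ is a \emph{diamond
lattice of dimension $d$}, that is, a finite graded lattice of rank $d+1$ in
which each interval of length two has exactly four elements. An element of
rank $k+1$ is a \emph{$k$-face}, and $f_k(L)$ is the number of $k$-faces.
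Faces of dimension $0$, $1$ and $d-1$ are \emph{vertices}, \emph{edges} and
\emph{facets}, and $V(x)$ is the set of vertices below a face $x$. Examples
are the face lattices of convex $d$-polytopes, those of strongly regular CW
spheres and pseudomanifolds of dimension $d-1$, and all finite abstract
polytopes that are lattices (see \cite{x} and \cite{ms}). Here a regular CW
complex is \emph{strongly regular} if any two closed cells meet in a closed
cell or not at all.

We call $L$ \emph{triangle-free} if no $2$-face contains three vertices that
are pairwise joined by edges. When the $2$-faces are polygons, as they are for
spheres and abstract polytopes, this just says that no $2$-face is a triangle.
The problem considered here is whether a triangle-free $L$ has at least as
many faces as the $d$-cube, namely whether
\begin{equation}\label{cube}
f_k(L)\geq 2^{d-k}\binom dk \qquad (0\leq k\leq d-1).
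\end{equation}
Our basic result is the following.

\begin{thm}[Halving inequality]\label{halving}
If $L$ is triangle-free, then there is a probability measure $\mu$ on the
vertices of $L$, positive at each vertex, such that $\mu(V(F))\leq\frac12$ for
every facet $F$.
\end{thm}

It follows at once that a triangle-free $L$ has at least $2d$ facets and at
least $2^dd!$ maximal chains; see Corollary~\ref{facets}. To count the other
faces we descend from the top of $L$ along a random chain and estimate the
entropy of the face that is reached. Say that $L$ is \emph{homogeneous} if,
for each face $y$, the intervals $[v,y]$ with $v\in V(y)$ are all isomorphic.
This covers the lattices with Boolean vertex figures and the flag-transitive
ones.

\begin{thm}\label{sharp}
Let $L$ be triangle-free and $0\leq k\leq d-1$. Then \eqref{cube} holds under
each of the following conditions:
\begin{enumerate}
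\item[(a)] $k\geq d-1-\sqrt d$;
\item[(b)] $L$ is homogeneous;
\item[(c)] $L$ has exactly $2d$ facets.
\end{enumerate}
\end{thm}

\begin{thm}\label{expo}
Let $L$ be triangle-free. For every $0\leq k\leq d-1$,
$$f_k(L)\geq\Big(1+\sqrt{k/d}\Big)^{d-k}\binom dk
\qquad\text{and}\qquad
f_k(L)\geq\frac12\Big(\frac43\Big)^{d-k}\binom dk .$$
\end{thm}

\begin{cor}
Let $d\geq3$. A strongly regular CW sphere or pseudomanifold of dimension
$d-1$ without triangular $2$-cells has at least $\frac12(4/3)^d$ vertices. For
$k\geq d-1-\sqrt d$ it has at least as many $k$-cells as the boundary of the
$d$-cube.
\end{cor}

\begin{rem}
For convex polytopes, \eqref{cube} was conjectured by Y.~Kupitz in 1980 and
proved by G.~Blind and R.~Blind \cite{bb}; an earlier paper of theirs, cited
in \cite{bb}, treats $k\geq d-3$. They deduce it from the fact that a
triangle-free polytope has two disjoint facets, which is false for diamond
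lattices (Example~\ref{hemi}). We know the question for lattices as a problem
of G.~Kalai (compare the survey \cite{ka}), although the formulation above may
differ from his. The closest result without convexity is that of S.~Klee
\cite{kl}, who showed that a cubical pseudomanifold of dimension $d-1$ has at
least $2^d$ vertices. The dual inequalities for flag simplicial
pseudomanifolds are due to C.~A.~Athanasiadis \cite{at}. L.~Xue \cite{x}
extended the lower bound conjectured by Gr\"unbaum for polytopes with few
vertices to all diamond lattices, and K.~Adiprasito \cite{ad} constructed
triangle-free spheres whose duals are also triangle-free. For general
triangle-free spheres we know of no earlier lower bound on the number of
vertices that is superpolynomial in $d$.
\end{rem}

\begin{rem}
We do not prove \eqref{cube} in full. For $k<d-1-\sqrt d$ and arbitrary $L$ we
have only Theorem~\ref{expo}; in particular $f_0(L)\geq2^d$ remains open.
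\end{rem}

The plan of the paper is this. Section~\ref{s2} collects the facts that we
need on diamond lattices and defines a weight on their faces. Its main point
is an inequality for independent sets, which does not assume that $L$ is
triangle-free. Section~\ref{s3} derives Theorem~\ref{halving} and parts (b)
and (c) of Theorem~\ref{sharp}. Section~\ref{s4} deals with random descending
chains, and Section~\ref{s5} applies them to prove Theorem~\ref{sharp}(a) and
Theorem~\ref{expo}.

\section{Diamond lattices and pulling weights}\label{s2}

\subsection{Diamond lattices}
We write $\bo$ and $\tp$ for the least and greatest elements of $L$, of
dimensions $-1$ and $d$, and $x\lessdot y$ if $y$ covers $x$. In that case $x$
is a \emph{facet of $y$}. For a face $y$ of dimension $l\geq1$, the interval
$[\bo,y]$ is a diamond lattice of dimension $l$, and it is triangle-free if
$L$ is. The next lemma is standard (see \cite[Section 3]{x}).

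\begin{lem}\label{basic}
Let $[x,y]$ be an interval of length $n$ in $L$.
\begin{enumerate}
\item If $x\leq g<y$, there is $u$ with $x\lessdot u\leq y$ and $u\not\leq g$.
\item If $x<g\leq y$, there is $F$ with $x\leq F\lessdot y$ and $g\not\leq F$.
\item The interval has at least $\binom ni$ elements of dimension $\dim x+i$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (1) by induction on $n$. After enlarging $g$ we may assume that
$g\lessdot y$. If $g=x$, take $u=y$. Otherwise choose $x\leq g'\lessdot g$,
and let $y'\neq g$ be the second middle element of $[g',y]$. By induction
there is $x\lessdot u\leq y'$ with $u\not\leq g'$. As $g\wedge y'=g'$, we get
$u\not\leq g$. Statement (2) is dual to (1).

For (3), let $n\geq 1$, choose $x\leq g\lessdot y$, and take $u$ as in (1).
The intervals $[x,g]$ and $[u,y]$ are disjoint and have length $n-1$, so
induction and Pascal's rule apply.
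\end{proof}

By (2), each face is the meet of the facets above it. By (3), each vertex lies
in at least $\binom dk$ faces of dimension $k$, and in particular in at least
$d$ facets.

\subsection{Pulling weights}

\begin{defn}\label{weight}
The \emph{pulling weight} $\omega$ on $L$ is defined from the top down. Put
$\omega(\tp)=1$, and for $x<\tp$ put
\begin{equation}\label{rec}
\omega(x)=\min_{x\leq F\lessdot\tp}\ \sum_{w:\ x\lessdot w,\ w\not\leq F}\omega(w).
\end{equation}
For a set $A$ of faces, write $\omega(A)=\sum_{x\in A}\omega(x)$.
\end{defn}

By Lemma~\ref{basic}(1) no sum in \eqref{rec} is empty, so $\omega$ is
positive. Moreover $\omega(x)$ depends only on the isomorphism type of
$[x,\tp]$.

\begin{rem}
The sum in \eqref{rec} is the familiar recursion for the number of simplices
in a pulling triangulation of the cell dual to $x$, with apex dual to $F$ (see
\cite{drs}). We take the cheapest apex in each cell. For instance, if $d=3$
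then a vertex of degree $p$ has weight $p-2$. No triangulation is needed in
the proofs.
\end{rem}

\begin{defn}
Two distinct elements $u,w$ covering $x$ are \emph{adjacent over $x$} if
$\dim(u\vee w)=\dim x+2$. A set of elements covering $x$ is \emph{independent
over $x$} if no two of its members are adjacent over $x$.
\end{defn}

Thus two vertices are adjacent over $\bo$ exactly when they are joined by an
edge. The following lemma moves weight from the inside of a facet to the
outside.

\begin{lem}\label{transport}
Let $F$ be a facet, $x<F$, and let $A$ be a set of elements $u$ with
$x\lessdot u\leq F$. Let $W$ be the set of all $w$ with $x\lessdot w$ and
$w\not\leq F$, and for $w\in W$ put
$$E_w=\{u\vee w\mid u\in A \text{ is adjacent to $w$ over $x$}\}.$$
\begin{enumerate}
\item One has $\omega(A)\leq\sum_{w\in W}\omega(E_w)$.
\item If $E_w$ is not independent over $w$, then there are $u,u'\in A$ such
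that $u,u',w$ are pairwise adjacent over $x$ and lie below a common face of
dimension $\dim x+3$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $u\in A$ lies below $F$, so $F$ competes in the minimum that defines
$\omega(u)$. Hence $\omega(A)\leq\sum\omega(e)$, the sum running over the
pairs $(u,e)$ with $u\in A$, $u\lessdot e$ and $e\not\leq F$. In such a pair
$u=e\wedge F$, so no $e$ occurs twice. Let $w\neq u$ be the second middle
element of $[x,e]$. Since $e=u\vee w$ is not below $F$, we have $w\in W$ and
$e\in E_w$. This gives (1).

For (2), let $e=u\vee w$ and $e'=u'\vee w$ be members of $E_w$ that are
adjacent over $w$, where $u,u'\in A$ are adjacent to $w$. Then $u\neq u'$, and
$z=e\vee e'$ has dimension $\dim x+3$. As $w\not\leq F$, we have
$u\vee u'\leq z\wedge F<z$. Therefore $\dim(u\vee u')=\dim x+2$.
\end{proof}

\begin{prop}\label{independent}
If $x<\tp$ and $I$ is independent over $x$, then $\omega(I)\leq\omega(x)$.
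\end{prop}

\begin{proof}
We use downward induction on $\dim x$. If $x$ is a facet, then
$I\subseteq\{\tp\}$ and $\omega(x)=1$. Otherwise let $F$ attain the minimum in
\eqref{rec}, and apply Lemma~\ref{transport} to $A=\{u\in I\mid u\leq F\}$.
Note that $\omega(x)=\omega(W)$, and that $\tp\notin W$.

Let $w\in W$. If $w\in I$, then $w$ is adjacent to no member of $A$, so
$E_w=\emptyset$. If $w\notin I$, then $E_w$ is independent over $w$ by
Lemma~\ref{transport}(2), and $\omega(E_w)\leq\omega(w)$ by induction. Thus
Lemma~\ref{transport}(1) gives $\omega(A)\leq\omega(W\setminus I)$, and
$$\omega(I)=\omega(A)+\omega(W\cap I)\leq\omega(W)=\omega(x).\qedhere$$
\end{proof}

\section{The halving measure of a triangle-free lattice}\label{s3}

\subsection{The halving inequality}

\begin{proof}[Proof of Theorem~\ref{halving}]
Let $F$ be a facet. Apply Lemma~\ref{transport} with $x=\bo$ and $A=V(F)$, so
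that $W$ is the set of vertices outside $F$. The conclusion of part (2) of
that lemma would give three pairwise adjacent vertices in a $2$-face. Since
$L$ is triangle-free, every $E_w$ is therefore independent over $w$. By
Lemma~\ref{transport}(1) and Proposition~\ref{independent},
$$\omega(V(F))\leq\sum_{w\in W}\omega(E_w)\leq\omega(W).$$
So the measure $\mu(v)=\omega(v)/\omega(V(\tp))$ has the required properties.
\end{proof}

\begin{cor}\label{facets}
A triangle-free $L$ has at least $2d$ facets and at least $2^dd!$ maximal
chains. If it has exactly $2d$ facets, then $[v,\tp]$ is a Boolean lattice for
every vertex $v$; in particular each $k$-face with $k\geq0$ lies in exactly
$d-k$ facets.
\end{cor}

\begin{proof}
Let $a(v)$ be the number of facets containing $v$. Since $a(v)\geq d$,
$$d\leq\sum_v\mu(v)a(v)=\sum_F\mu(V(F))\leq\tfrac12f_{d-1}(L).$$
The same holds in each face, so every $l$-face with $l\geq1$ has at least $2l$
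facets. This gives the bound for maximal chains.

If $f_{d-1}(L)=2d$, then $a(v)=d$ for all $v$, because $\mu$ is positive.
Sending a face to the set of facets above it embeds $[v,\tp]$, with the order
reversed, into the lattice of subsets of a $d$-element set. By
Lemma~\ref{basic}(3) the interval has at least $2^d$ elements, so the
embedding is onto.
\end{proof}

\begin{example}\label{hemi}
The antipodal quotient of the boundary of the dodecahedron is a strongly
regular decomposition of the projective plane, with ten vertices and six
pentagons. Here $d=3$, the measure $\mu$ is uniform, and each facet has mass
exactly $\frac12$. Any two of the six facets share an edge. So a triangle-free
diamond lattice need not have two disjoint facets, and, in contrast with the
convex case \cite{bb}, having $2d$ facets does not force it to be a cube.
\end{example}

\subsection{Homogeneous lattices}

\begin{proof}[Proof of Theorem~\ref{sharp}(b) and (c)]
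Let $L$ be homogeneous and let $y$ be a face of positive dimension. The
pulling weight of the lattice $[\bo,y]$ takes the same value at all its
vertices, so the measure of Theorem~\ref{halving} for $[\bo,y]$ is uniform.
Hence each facet of $y$ contains at most half of the vertices of $y$.
Following a chain from $\tp$ down to a $k$-face $x$, we get
$|V(x)|\leq2^{k-d}f_0(L)$. Counting incidences between vertices and $k$-faces
now gives
$$\binom dk f_0(L)\leq\sum_{\dim x=k}|V(x)|\leq2^{k-d}f_0(L)f_k(L),$$
which is \eqref{cube}. If $L$ has $2d$ facets, then by Corollary~\ref{facets}
each $[v,y]$ is Boolean of rank $\dim y$. Thus $L$ is homogeneous, and (c)
follows from (b).
\end{proof}

In general the measure of $[\bo,y]$ is not uniform, and its restriction to a
facet of $y$ is not proportional to the measure of that facet. So the halving
inequality cannot simply be iterated. We use random chains instead.

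\section{Random descending chains and their entropy}\label{s4}

\subsection{Descents}
Fix $0\leq k\leq d-1$. All random variables below take finitely many values,
and logarithms are natural.

\begin{defn}
A \emph{descent to dimension $k$} is a sequence of random variables
$T_d,T_{d-1},\dots,T_k$, called \emph{histories}, with these properties:
\begin{enumerate}
\item $T_i$ determines an $i$-face $Y_i$, and $T_{i-1}$ determines $T_i$;
\item for $i>k$, $T_i$ determines a nonempty set $C_i$ of facets of $Y_i$;
\item conditionally on $T_i$, the face $Y_{i-1}$ is uniformly distributed on
$C_i$.
\end{enumerate}
We put $X=Y_k$, and for $k<i\leq d$
$$A_i=\{G\in C_i\mid X\leq G\},\qquad \beta_i=\E\,\frac{|A_i|}{|C_i|}.$$
The \emph{full descent} is the one where $T_i=(Y_d,\dots,Y_i)$ and $C_i$
consists of all facets of $Y_i$.
\end{defn}

We use the Shannon entropy $\Ent$ and its elementary properties (see
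\cite[Chapter 2]{ct}).

\begin{lem}\label{entropy}
For every descent to dimension $k$, one has
$f_k(L)\geq\prod_{i=k+1}^d\beta_i^{-1}$.
\end{lem}

\begin{proof}
The history $T_{i-1}$ determines $(T_i,Y_{i-1})$. Also $Y_{i-1}\in A_i$, and
$A_i$ is determined by $(T_i,X)$. By the symmetry of mutual information and
Jensen's inequality,
\begin{align*}
\Ent(X\mid T_i)-\Ent(X\mid T_{i-1})
&\geq\Ent(X\mid T_i)-\Ent(X\mid T_i,Y_{i-1})\\
&=\Ent(Y_{i-1}\mid T_i)-\Ent(Y_{i-1}\mid T_i,X)\\
&\geq\E\log|C_i|-\E\log|A_i|\ \geq\ -\log\beta_i .
\end{align*}
Summed over $i$, the left side is at most $\Ent(X)\leq\log f_k(L)$.
\end{proof}

\subsection{The probability of ending in a given face}
Since the next two estimates are conditional on a history, they also apply to
a face $g$ that is determined by that history.

\begin{lem}\label{escape}
Let $k\leq j\leq i\leq d$, and suppose that $|C_l|\geq M_l\geq1$ always holds
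for $j<l\leq i$. For any face $g$, on the event $Y_i\not\leq g$ one has
$$\Prob(Y_j\not\leq g\mid T_i)\geq\prod_{l=j+1}^i\Big(1-\frac1{M_l}\Big).$$
For $i\geq 1$, the product equals $j/i$ if $M_l=l$, and is at least
$\sqrt{j/i}$ if $M_l=2l$.
\end{lem}

\begin{proof}
If $Y_l\not\leq g$, then at most one facet of $Y_l$ lies below $g$, since two
distinct facets have join $Y_l$. This proves the inequality. The last
assertion follows by telescoping, using $(1-\frac1{2l})^2\geq1-\frac1l$.
\end{proof}

\begin{lem}\label{two}
Let $L$ be triangle-free, let $k\leq n\leq d$, and consider the full descent.
For any face $g$, on the event $\dim(g\wedge Y_n)\leq n-2$ one has
$$\Prob(X\leq g\mid T_n)\leq\frac{(n-k)(n-k-1)}{4(k+1)(k+2)}.$$
\end{lem}

\begin{proof}
We use induction on $n$. If $n\leq k+1$, then $\dim(g\wedge Y_n)<k$ and the
probability is zero. Let $n\geq k+2$ and fix a value of $T_n$. Choose an
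$(n-2)$-face $R$ with $g\wedge Y_n\leq R\leq Y_n$. It is enough to bound the
probability that $X\leq R$.

By Corollary~\ref{facets}, $|C_l|\geq2l$ for all $l>k$. Exactly two facets of
$Y_n$ contain $R$, so $R\leq Y_{n-1}$ has probability at most
$1/n\leq1/(k+2)$. When this happens, Lemma~\ref{escape} shows that $X\leq R$
has conditional probability at most
$$\sum_{l=k+1}^{n-1}\frac1{2l}\leq\frac{n-k-1}{2(k+1)}.$$
When it does not happen, $\dim(R\wedge Y_{n-1})\leq n-3$ and the induction
hypothesis applies. The total is at most
$$\frac{n-k-1}{2(k+1)(k+2)}+\frac{(n-k-1)(n-k-2)}{4(k+1)(k+2)}
=\frac{(n-k)(n-k-1)}{4(k+1)(k+2)}.\qedhere$$
\end{proof}

\section{Application to the face numbers of triangle-free lattices}\label{s5}

In this section $L$ is triangle-free.

\subsection{The sharp bound in small codimension}

\begin{prop}\label{mean}
Let $c=d-k$ and suppose that
\begin{equation}\label{cond}
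c(c-2)d\leq2(k+1)(k+2).
\end{equation}
Then the full descent to dimension $k$ satisfies $\beta_d\leq c/(2d)$.
\end{prop}

\begin{proof}
By Corollary~\ref{facets}, $f_{d-1}(L)=2d+s$ with $s\geq0$. We must show that
\begin{equation}\label{goal}
\E|A_d|\leq c+\frac{cs}{2d}.
\end{equation}
If $s=0$, then $|A_d|=c$ by the same corollary. So assume that $s\geq1$.

We define sets $S_d\supseteq\dots\supseteq S_k$ of facets of $L$, with $S_l$
determined by $T_l$, such that $G\mapsto G\wedge Y_l$ is a bijection from
$S_l$ onto the set of facets of $Y_l$. Let $S_d$ consist of all facets of $L$,
and put
$$S_{l-1}=\{G\in S_l\mid G\wedge Y_{l-1}\text{ is a facet of }Y_{l-1}\}.$$
Each facet of $Y_{l-1}$ lies in exactly one facet of $Y_l$ other than
$Y_{l-1}$, so $S_{l-1}$ again has the stated property. The set
$S_l\setminus S_{l-1}$ consists of the unique $G_l\in S_l$ with
$G_l\wedge Y_l=Y_{l-1}$, together with a set $D_l$ of facets $G$ for which
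$\dim(G\wedge Y_{l-1})\leq l-3$.

The facets of $L$ are thus divided into the set $S_k$, the $c$ facets $G_l$,
and the sets $D_l$, where $k<l\leq d$. No member of $S_k$ contains $X$. Since
$|S_k|\geq2k$,
$$\sum_l|D_l|\leq2d+s-c-2k=s+c\leq s(c+1).$$
The set $D_l$ is determined by $T_{l-1}$. By Lemma~\ref{two} with $n=l-1$,
each of its members contains $X$ with conditional probability at most
$$p=\frac{(c-1)(c-2)}{4(k+1)(k+2)}.$$
Hence $\E|A_d|\leq c+s(c+1)p$. If $c\leq2$, then $p=0$. If $c\geq3$, then
\eqref{cond} gives
$$(c+1)p\leq\frac{c^2(c-2)}{4(k+1)(k+2)}\leq\frac c{2d}.$$
In both cases \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(a)]
We have $c=d-k\leq1+\sqrt d$, and we first check \eqref{cond}. It is clear for
$c\leq2$. If $c\geq3$, then $t=\sqrt d\geq2$, while $c(c-2)\leq t^2-1$ and
$k+1\geq t^2-t$. So the right side of \eqref{cond} exceeds the left side by at
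least
$$2(t^2-t)(t^2-t+1)-t^2(t^2-1)=t(t-1)^2(t-2)\geq0.$$
For $k<i\leq d$, the inequality \eqref{cond} remains true with $(i,i-k)$ in
place of $(d,c)$. Conditionally on $T_i$, the rest of the full descent is the
full descent of $[\bo,Y_i]$. Proposition~\ref{mean} therefore gives
$\beta_i\leq(i-k)/(2i)$, and by Lemma~\ref{entropy}
$$f_k(L)\geq\prod_{i=k+1}^d\frac{2i}{i-k}=2^{d-k}\binom dk.\qedhere$$
\end{proof}

\subsection{Exponential bounds for all face numbers}
Lemma~\ref{escape} says little about the full descent when $k$ is small. For
such $k$ we stop at an intermediate dimension, choose a vertex according to
the halving measure, and keep that vertex for the rest of the descent.

\begin{prop}\label{guided}
If $k\leq j\leq d$ and $j\geq1$, then
$$f_k(L)\geq\binom dk\prod_{i=j+1}^d\Big(1-\tfrac12\sqrt{j/i}\Big)^{-1}.$$
\end{prop}

\begin{proof}
Choose $Y_d,\dots,Y_j$ as in the full descent. Next choose a vertex $v$ of
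$Y_j$ according to the measure of Theorem~\ref{halving} for $[\bo,Y_j]$, and
include $v$ in $T_j$. For $k<l\leq j$, let $C_l$ be the set of facets of $Y_l$
that contain $v$. This defines a descent with $v\leq X$. We have
$|C_l|\geq2l$ for $l>j$ by Corollary~\ref{facets}, and $|C_l|\geq l$ for
$l\leq j$ by Lemma~\ref{basic}(3) applied to $[v,Y_l]$.

If $k<i\leq j$, then Lemma~\ref{escape}, applied to each $G\in C_i$, gives
$\beta_i\leq1-k/i$.

Now let $i>j$, fix a value of $T_i$, and let $G\in C_i$. Put
$u=\frac12\sqrt{j/i}$ and $\kappa=k/j$. By Lemma~\ref{escape}, the event
$Y_j\not\leq G$ has probability at least $2u$. Fix $Y_{i-1},\dots,Y_j$ such
that it holds. Then $G\wedge Y_j$ lies in a facet of $Y_j$, so $v\leq G$ has
probability at most $\frac12$. If $v\not\leq G$, then $X\not\leq G$. If
$v\leq G$, then $X\leq G$ has conditional probability at most $1-\kappa$, by
Lemma~\ref{escape} again. Altogether $X\not\leq G$ has probability at least
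$2u\big(1-\frac{1-\kappa}2\big)=u(1+\kappa)$. Since $4u(1-u)\leq1$ and
$4u^2\kappa=k/i$, we obtain
$$\beta_i\leq1-u-u\kappa\leq(1-4u^2\kappa)(1-u)
=\Big(1-\frac ki\Big)\Big(1-\tfrac12\sqrt{j/i}\Big).$$
As $\prod_{i=k+1}^d(1-k/i)^{-1}=\binom dk$, the result follows from
Lemma~\ref{entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expo}]
In the full descent $|C_l|\geq2l$, so $\beta_i\leq1-\sqrt{k/i}$ by
Lemma~\ref{escape}. Lemma~\ref{entropy} then yields the first inequality:
$$f_k(L)\geq\prod_{i=k+1}^d\frac{1+\sqrt{k/i}}{1-k/i}
\geq\Big(1+\sqrt{k/d}\Big)^{d-k}\binom dk .$$
For $k\geq d/4$ this implies the second one. So let $k<d/4$ and put
$j=\lceil d/4\rceil$. Then $\frac34(d-1)\leq d-j\leq3j$. The function
$\varphi(t)=-\log\big(1-\frac12\sqrt{j/t}\big)$ is decreasing on $[j,4j]$,
from $\log2$ to $\log\frac43$. Substituting $t=j\sigma^2$ and integrating by
parts, we find
\begin{align*}
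\frac1j\int_j^{4j}\varphi(t)\,dt
&=\int_1^2 2\sigma\log\frac{2\sigma}{2\sigma-1}\,d\sigma
=4\log\frac43-\log2+\int_1^2\frac{\sigma\,d\sigma}{2\sigma-1}\\
&=4\log\frac43-\log2+\frac12+\frac14\log3\ >\ 4\log\frac43 .
\end{align*}
Consequently
$$\sum_{i=j+1}^{4j}\varphi(i)\geq\int_j^{4j}\varphi(t)\,dt-\varphi(j)+\varphi(4j)
\geq4j\log\frac43-\log\frac32 .$$
The terms of this sum decrease, so the first $d-j$ of them contribute at least
the fraction $(d-j)/(3j)$ of it. Hence
$$\sum_{i=j+1}^d\varphi(i)\geq\frac43(d-j)\log\frac43-\log\frac32
\geq(d-1)\log\frac43-\log\frac32 .$$
By Proposition~\ref{guided},
$$f_k(L)\geq\frac23\Big(\frac43\Big)^{d-1}\binom dk
=\frac12\Big(\frac43\Big)^{d}\binom dk,$$
which proves the second inequality.
\end{proof}

\end{document}
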